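\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\title{Bilinear form and algebro-geometric integration\\ of Adler's equation $Q4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler's elliptic equation $Q4$ heads the Adler--Bobenko--Suris list of integrable quad equations. Unlike lower members of the list, it has lacked both a derivation from Hirota's bilinear difference equation and a finite-gap theory. This paper supplies both, by treating $Q4$ as a corner equation of a classical star-star relation. It is shown that $Q4$ is the reduction of Hirota's equation in which the tau function is a second-order theta function of an auxiliary variable, and that every regular solution arises in this way. Fay's identity then gives explicit solutions for every ramified double cover of the elliptic curve, in arbitrary genus. These solutions are shown to solve the periodic initial value problem on any staircase, for generic initial data.
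\end{abstract}

\tableofcontents

\section{Introduction}

Adler, Bobenko and Suris (ABS) \cite{ABS} classified the symmetric multi-affine quad equations that are consistent around a cube and have the tetrahedron property. The most general entry of their list is $Q4$, which Adler \cite{Adler} had found as the superposition principle for B\"acklund transformations of the Krichever--Novikov equation. Its parameters lie on an elliptic curve $E$, and many integrable systems with an elliptic spectral parameter can be derived from it \cite{AS}.

Two standard parts of soliton theory are available lower in the list but have been missing for $Q4$. The first is a derivation from Hirota's bilinear difference equation \cite{Hirota}. Bilinear forms for the lower equations were found in \cite{HZ}, and Wang, Zhang and Maruno \cite{WZM} obtained the bilinear ABS equations from a system of Hirota equations, with the exception of $Q2$ and $Q4$. The second is algebro-geometric integration. This has been carried out, for example, for the cross-ratio equation \cite{HMNP}, for $H1$ \cite{CX}, and for $Q1$ \cite{XCN}. For $Q4$ the main known families are the elliptic seed solution \cite{AHN}, the solitons over it \cite{AN}, and solutions on strips bounded by singularities \cite{AJ}. The shortage of explicit solutions is noted again in the recent paper \cite{EllKdV}.

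The approach taken here comes from work of Kels \cite{Kels}. He showed that the five-point equations of an interaction-round-a-face model become a consistent system when the classical Yang--Baxter equation is differentiated with respect to all of its variables. Equations centered at corners are thus kept together with those centered at faces. In this paper the same is done for the underlying star-star relation. The six resulting five-point equations are found to combine into one bilinear identity between theta functions. When two components of a parameter coincide, a corner equation loses one leg and becomes $Q4$. In this way $Q4$ acquires a bilinear form.

There are three main results. Theorem \ref{th:hirota} identifies $Q4$ with a reduction of Hirota's equation, in both directions. Theorem \ref{th:theta} gives solutions
\begin{equation*}
u_{n_1,n_2}=C-\tfrac12\,\partial_U^2\log\vartheta\bigl(Z+n_1V_A+n_2V_B-\varepsilon_nV_O\bigr),
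\end{equation*}
where $\vartheta$ is the Riemann theta function of any ramified double cover of $E$, and $\varepsilon_n\in\{0,1\}$ is the parity of $n_1+n_2$. Theorem \ref{th:periodic} shows that this formula solves the periodic initial value problem for generic data. It therefore also gives the generic solution of $Q4$ on any finite rectangle.

Several ingredients are due to others. Double covers of $E$ were used for the continuous Krichever--Novikov equation by D.~P.~Novikov \cite{Novikov}, and for the elliptic Toda lattice by Krichever \cite{Krichever}. Evaluating Hirota's equation at the zeros of a tau function is a device from \cite{KLWZ}. Tau functions that are theta functions of an auxiliary variable are the elliptic families of \cite{AKV}, and their fully discrete version was related to a field analogue of the Ruijsenaars--Schneider model by Zabrodin and Zotov \cite{ZZ}. The Lax matrix used below is that of Delice, Nijhoff and Yoo-Kong \cite{DNY}. What is added here is the identification of the reduction that gives $Q4$, its converse, and the resulting integration of the equation.

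Section \ref{sec:star} derives the bilinear form of $Q4$ on a single quad. Section \ref{sec:results} states the three results, and Section \ref{sec:proofs} proves them. Appendix \ref{app:scalar} writes the bilinear equations in scalar form, and Appendix \ref{app:generic} contains the genericity argument for the periodic problem.

\section{Star-star relations to bilinear equations}\label{sec:star}

\subsection{Theta functions of order two}

Let $\Lambda=\Z+\Z\omega$ with $\operatorname{Im}\omega>0$, let $E=\C/\Lambda$, and let $\wp$ be the Weierstrass function. The odd Jacobi theta function is normalised by $\theta'(0)=1$, and satisfies
\begin{equation}
\theta(z+1)=-\theta(z),\qquad \theta(z+\omega)=-e^{-\pi\ii\omega-2\pi\ii z}\theta(z).
\end{equation}
For $c\in\C$, let $\Theta_c$ be the space of entire functions with the multipliers of $\theta(z-c)^2$. Let $\Theta^{(4)}_c$ be the space with the multipliers of $\theta(z)^2\theta(z-c)^2$. These spaces have dimensions two and four, and $\Theta_c\Theta_{\tilde c}\subset\Theta^{(4)}_{c+\tilde c}$. The elements of $\Theta_c$ are
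\begin{equation}\label{FG}
f(z)=\theta(z-c)^2\bigl(F\,\wp(z-c)-G\bigr),\qquad F,G\in\C,
\end{equation}
so they are even about $z=c$.

The \emph{coordinate} of $f\neq0$ is $u=G/F\in\mathbb{P}^1$. If $u=\wp(x)$, then $f$ is proportional to $\theta(z-c-x)\theta(z-c+x)$, and \emph{the zeros of $f$} will mean the two points $c\pm x$. The function $f$ is called \emph{simple} if $2x\notin\Lambda$. A simple $f\in\Theta_c$ has the following properties.
\begin{itemize}
\item[(T1)] If $w\in\Theta^{(4)}_{c+\tilde c}$ vanishes at the zeros of $f$, then $w/f\in\Theta_{\tilde c}$.
\item[(T2)] Every $h\in\Theta_c$ takes equal values at the two zeros of $f$. Every value occurs, and the value is zero only for multiples of $f$.
\item[(T3)] If $2(c-\tilde c)\notin\Lambda$, then no nonzero element of $\Theta_{\tilde c}$ vanishes at both zeros of $f$.
\end{itemize}
The last property holds because the zeros of an element of $\Theta_{\tilde c}$ sum to $2\tilde c$ modulo $\Lambda$.

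If $h\in\Theta_{c-t}$ has coordinate $\wp(y)$, then
\begin{equation}\label{leg}
\frac{h(c+x)}{h(c-x)}=\Psi(x,y;t),\qquad
\Psi(x,y;t)=\frac{\theta(x+y+t)\,\theta(x-y+t)}{\theta(x+y-t)\,\theta(x-y-t)}.
\end{equation}
This is the leg function of \cite{ABS,AS,Kels}. It is written there with the Weierstrass function $\sigma$ in place of $\theta$, but the resulting exponential factors cancel from \eqref{A4} and \eqref{threeleg} below.

\subsection{Five-point equations on an octahedron}

The elliptic five-point equation, called $A4$ in \cite{Kels}, is
\begin{equation}\label{A4}
\Psi(x,y_1;t_1)\Psi(x,y_4;t_4)=\Psi(x,y_2;t_2)\Psi(x,y_3;t_3),\qquad t_1+t_4=t_2+t_3.
\end{equation}
Take $f\in\Theta_c$ and $h_j\in\Theta_{c-t_j}$ with coordinates $\wp(x)$ and $\wp(y_j)$. Assume that $f$ is simple and shares no zero with any $h_j$. By \eqref{leg}, equation \eqref{A4} says that $h_1h_4/(h_2h_3)$ has the same value $\kappa$ at both zeros of $f$. By (T1), this is equivalent to
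\begin{equation}\label{starstar}
f\,f^*=h_1h_4-\kappa\,h_2h_3\qquad\text{for some }f^*\in\Theta_{c-t_1-t_4}.
\end{equation}

The three products in \eqref{starstar} are on an equal footing, and correspond to the three diagonals of an octahedron. For generic data, evaluation at the zeros of any of the six functions gives a five-point equation centered at that function. Those centered at $f$ and $f^*$ are the saddle point equations on the two sides of the star-star relation. The other four are its corner equations.

\subsection{$Q4$ as a corner equation}

From now on the lattice parameters $a,b\in\C$ satisfy
\begin{equation}
2a,\quad 2b,\quad 2(a-b)\ \notin\Lambda .
\end{equation}
Adler's equation is $Q(u,u_1,u_2,u_{12};a,b)=0$, where $Q$ is an irreducible polynomial of degree one in each variable and has the symmetries of the square. It is characterised by its three-leg form \cite{ABS,AS}. Namely, with $u=\wp(x)$, $u_1=\wp(x_1)$, and so on, it is generically equivalent to
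\begin{equation}\label{threeleg}
\Psi(x_1,x;a)\,\Psi(x_1,x_{12};-b)=\Psi(x_1,x_2;a-b).
\end{equation}
Since $\Psi(x,y;0)=1$, this is the corner equation of \eqref{starstar} centered at $h_1$ when $t_1=t_2=-a$ and $t_3=t_4=-b$. The precise statement needs no genericity.

\begin{lemma}\label{lem:bil}
Let $f\in\Theta_c$, $f_1\in\Theta_{c+a}$, $f_2\in\Theta_{c+b}$ and $f_{12}\in\Theta_{c+a+b}$ be nonzero. Their coordinates satisfy $Q4$ if and only if
\begin{equation}\label{bil}
f\,f_{12}=f_1\hat f_2-\hat f_1f_2\qquad\text{for some }\hat f_1\in\Theta_{c+a},\ \hat f_2\in\Theta_{c+b}.
\end{equation}
If $f_1$ is simple and shares no zero with $f_2$, then \eqref{bil} holds if and only if $ff_{12}/f_2$ takes equal values at the two zeros of $f_1$. The same is true with $f_1$ and $f_2$ exchanged.
\end{lemma}

\begin{proof}
Let $f_1$ be simple and share no zero with $f_2$. By (T1), condition \eqref{bil} says that $ff_{12}+\hat f_1f_2$ vanishes at the zeros of $f_1$ for some $\hat f_1$. By (T2) this is the stated condition on $ff_{12}/f_2$, and by \eqref{leg} it is generically \eqref{threeleg}. The exchanged statement follows in the same way.

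Next, the multiplication map $\Theta_{c+a}\otimes\Theta_{c+b}\to\Theta^{(4)}_{2c+a+b}$ is an isomorphism. Indeed, let $e,\tilde e$ be a basis of $\Theta_{c+a}$ with $e$ simple, and suppose that $eh+\tilde e\tilde h=0$. Then $\tilde h$ vanishes at both zeros of $e$ by (T2), so $\tilde h=h=0$ by (T3). Both spaces have dimension four.

Under this isomorphism, the right hand sides of \eqref{bil} form the kernel of the functional $h\otimes\tilde h\mapsto\det(f_1,h)\det(f_2,\tilde h)$. Hence \eqref{bil} is the vanishing of a form that is linear in each of $f,f_1,f_2,f_{12}$. By the first paragraph this form is nonzero, and vanishes on a dense subset of the hypersurface $Q=0$. Since $Q$ is irreducible, the form is a constant multiple of $Q$.
\end{proof}

For $n=(n_1,n_2)\in\Z^2$, put $c_n=n_1a+n_2b$, and let $e_1,e_2$ be the unit vectors. A \emph{lift} of a solution $(u_n)$ of $Q4$ is a choice of $f_n\in\Theta_{c_n}$ with coordinate $u_n=\wp(x_n)$. The solution is called \emph{regular} if every $f_n$ is simple and the functions at the two ends of each edge have no common zero in $E$. In a regular solution, $f_{n+e_1}$ and $f_{n+e_2}$ also have no common zero, since by \eqref{bil} it would be a zero of $f_nf_{n+e_1+e_2}$.

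\subsection{Lax matrices}\label{sec:lax}

Consider an edge from $n$ to $n+e_j$ in a regular solution. Let $X_1,X_2$ be the zeros of $f_n$, and $Y_1,Y_2$ those of $f_{n+e_j}$. Following \cite{DNY}, the edge is assigned the $2\times2$ matrix
\begin{equation}\label{lax}
L(\lambda)_{ki}=(-1)^i\varphi(X_i-Y_k),\qquad \varphi(x)=\frac{\theta(\lambda+x)}{\theta(\lambda)\theta(x)}.
\end{equation}
It has the following properties.
\begin{itemize}
\item[(L1)] The product of the matrices on two consecutive edges has at most a simple pole at $\lambda=0$.
\item[(L2)] $\det L$ is a nonzero constant times $\theta(\lambda-2a)/\theta(\lambda)$ for $j=1$, and times $\theta(\lambda-2b)/\theta(\lambda)$ for $j=2$.
\item[(L3)] The products along the two paths from $n$ to $n+e_1+e_2$ differ by a nonzero factor that is independent of $\lambda$.
\end{itemize}
Property (L1) holds because the residue of $L$ is $\left(\begin{smallmatrix}-1&1\\-1&1\end{smallmatrix}\right)$, whose square is zero. Property (L2) follows from the Frobenius formula
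\begin{equation}
\det\bigl[\varphi(X_i-Y_k)\bigr]=\frac{\theta(\lambda+X_1+X_2-Y_1-Y_2)}{\theta(\lambda)}\,
\frac{\theta(X_1-X_2)\theta(Y_2-Y_1)}{\prod_{i,k}\theta(X_i-Y_k)}.
\end{equation}

Property (L3) can be read off from \eqref{bil}. Let $X_i,Y_k,W_l$ be the zeros of $f,f_1,f_{12}$, and put $R_j=\hat f_j/f_j$. By regularity $\hat f_1$ is not a multiple of $f_1$, so the elliptic function $R_1$ has residues $(-1)^k\rho_1\neq0$ at $Y_k$. The function $y\mapsto\varphi(y-W_l)\varphi(X_i-y)R_1(y)$ is elliptic, so its residues sum to zero. Hence the $(l,i)$ entry of the product along the path through $f_1$ is
\begin{equation}
\rho_1^{-1}(-1)^i\,\varphi(X_i-W_l)\bigl(R_1(X_i)-R_1(W_l)\bigr).
\end{equation}
The other path gives the same expression with $R_2$ and $\rho_2$. The two are proportional, because $R_2-R_1=ff_{12}/(f_1f_2)$ vanishes at $X_i$ and $W_l$. If $X_i=W_l$ in $E$, the expression is read as a limit, and $R_2-R_1$ then has a double zero at that point.

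\section{Hirota's equation and solutions of $Q4$}\label{sec:results}

\subsection{The reduction}

Hirota's equation will be written on the face-centered cubic lattice, which consists of the points $(n,k)\in\Z^2\times\Z$ with $n_1+n_2+k$ even. It reads
\begin{equation}\label{H}
\tau^k_n\,\tau^k_{n+e_1+e_2}=\tau^{k+1}_{n+e_1}\,\tau^{k-1}_{n+e_2}-\tau^{k-1}_{n+e_1}\,\tau^{k+1}_{n+e_2}.
\end{equation}
The reduction requires the solution to depend on an auxiliary variable $z$, subject to the linear constraint
\begin{equation}\label{red}
\tau^k_n(z)\in\Theta_{n_1a+n_2b},\qquad \tau^k_n\not\equiv0.
\end{equation}
The layer $\tau^k$ occupies the vertices of $\Z^2$ with the parity of $k$. Two adjacent layers together assign one function to each vertex.

\begin{theorem}\label{th:hirota}
For any solution of \eqref{H} and \eqref{red}, the coordinates of any two adjacent layers form a solution of $Q4$. Conversely, every regular solution of $Q4$ on $\Z^2$ is obtained from the layers $\tau^0,\tau^1$ of such a solution.
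\end{theorem}

\subsection{Solutions in Riemann theta functions}\label{sec:thetasol}

Let $\pi:\Gamma\to E$ be a holomorphic map of degree two, where $\Gamma$ is a compact Riemann surface of genus $g\ge2$. The exchange of sheets is written $\iota:P\mapsto P'$. Fix a canonical homology basis $\mathfrak a_j,\mathfrak b_j$. Let $v=(v_1,\dots,v_g)$ be the normalised holomorphic differentials, $\Omega$ their period matrix, and $\vartheta$ the Riemann theta function. Define $U,\nu\in\C^g$ by
\begin{equation}\label{Unu}
v+\iota^*v=U\,\pi^*dz,\qquad \pi^*dz=\nu\cdot v .
\end{equation}
These equations imply $\nu\cdot U=2$. The derivative along $U$ is denoted by $\partial_U$.

Fix a ramification point $P_0$ of $\pi$. Each point $P$ will carry a path from $P_0$, and $P'$ will carry the image of this path under $\iota$. Put
\begin{equation}
\cA(P)=\int_{P_0}^Pv,\qquad V_P=\tfrac12\bigl(\cA(P)-\cA(P')\bigr).
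\end{equation}
Choose three points $A,B,O$ such that
\begin{equation}\label{ABO}
\int_O^A\pi^*dz=2a,\qquad \int_O^B\pi^*dz=2b.
\end{equation}
This is possible for any $O$, because $\pi_*:H_1(\Gamma,\Z)\to\Lambda$ is onto. If it were not, the ramified double cover $\pi$ would factor through a nontrivial unramified cover of $E$.

\begin{theorem}\label{th:theta}
There are a constant $C$ and an affine hyperplane $H\subset\C^g$, parallel to $\{\nu\cdot Z=0\}$ and independent of $A,B,O$, such that
\begin{equation}\label{sol}
u_n=C-\tfrac12\,\partial_U^2\log\vartheta\bigl(Z+n_1V_A+n_2V_B-\varepsilon_nV_O\bigr),\qquad
\varepsilon_n=\tfrac{1-(-1)^{n_1+n_2}}{2},
\end{equation}
satisfies $Q4$ identically in $Z\in H$. The solution is regular for all $Z$ outside a countable union of proper analytic subsets of $H$.
\end{theorem}

The hyperplane and the constant are given in \eqref{centre} and \eqref{its}.

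\subsection{The periodic problem}

Let $M,N\ge1$ and $K=M+N$, and consider solutions with $u_{n+(M,N)}=u_n$. A \emph{staircase} is a path with $M$ steps $e_1$ and $N$ steps $e_2$, repeated periodically. The initial data are the $K$ values of $u$ on a staircase through the origin.

For a regular periodic solution, choose the $x_n$ to be periodic. Let $T(\lambda)$ be the ordered product of the matrices \eqref{lax} along the staircase from $0$ to $(M,N)$. By (L2) it can be scaled so that its determinant is
\begin{equation}
d(\lambda)=\frac{\theta(\lambda-2a)^M\,\theta(\lambda-2b)^N}{\theta(\lambda)^K}.
\end{equation}
Put $t(\lambda)=\operatorname{tr}T(\lambda)$ and $g=\lceil K/2\rceil+1$. By (L1), the pole of $T$ at $\lambda=0$ has order at most $g-1$. The \emph{spectral curve}
\begin{equation}\label{curve}
\Gamma:\quad \mu^2-t(\lambda)\,\mu+d(\lambda)=0
\end{equation}
is called \emph{smooth} if the theta function $\theta(\lambda)^{2g-2}(t^2-4d)$ has $2g-2$ simple zeros in $E$. It is then a double cover of $E$ of genus $g$.

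\begin{theorem}\label{th:periodic}
\emph{(i)} Every regular periodic solution with a smooth spectral curve is of the form \eqref{sol}. The curve is \eqref{curve}, the points $A$ and $B$ are $(\lambda,\mu)=(2a,0)$ and $(2b,0)$, and $O$ lies over $\lambda=0$.

\emph{(ii)} All initial data outside a countable union of proper algebraic subsets of $(\mathbb{P}^1)^K$ generate a regular solution with a smooth spectral curve.
\end{theorem}

\subsubsection{Remarks}

\begin{enumerate}
\item A generic solution on a rectangle of $M_0\times N_0$ quads is determined by its $M_0+N_0+1$ values along the bottom and right sides. These values are initial data for the period $(M_0+1,N_0)$. Hence \eqref{sol} gives the generic solution on the rectangle. Periods $(M,-N)$ are covered by the reflection symmetry of $Q4$.

\item The argument of $\vartheta$ in \eqref{sol} stays in $H$, so the motion takes place on a translate of the Prym variety of $\pi$, of dimension $g-1$. For $g=2$ this is a second elliptic curve. If also $O=P_0$, then \eqref{sol} is an elliptic function of a linear form in $n$, on a curve that in general differs from $E$. This is the form of the seed solution of \cite{AHN}.

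\item Theorem \ref{th:hirota} also holds for $Q3_{(\delta=1)}$ and $Q2$, whose three-leg forms are \eqref{threeleg} with $\theta(z)$ replaced by $\sin z$ and by $z$. The space $\Theta_c$ is then spanned by $1$ and $\cos2(z-c)$, or by $1$ and $(z-c)^2$, and ``simple'' means having two distinct finite zeros. Properties (T1)--(T3) remain true, and the proof uses nothing else. Thus both equations excluded in \cite{WZM} are covered.

\item The restriction of a solution of $Q4$ to the even sublattice satisfies \eqref{A4} \cite{AS}, so \eqref{sol} also gives solutions of that five-point equation.
\end{enumerate}

\section{$Q4$ from Hirota's equation}\label{sec:proofs}

\subsection{Construction of the layers}

The first half of Theorem \ref{th:hirota} follows from Lemma \ref{lem:bil}. Take the layers $k$ and $k+1$, and call $n$ the \emph{base} of the quad with vertices $n$, $n+e_1$, $n+e_2$, $n+e_1+e_2$. If the base is in layer $k$, then \eqref{H} is \eqref{bil} with $\hat f=\tau^{k-1}$. If it is in layer $k+1$, then \eqref{H} for that layer is \eqref{bil} with $\hat f=-\tau^{k+2}$.

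For the converse, let $(f_n)$ be a lift of a regular solution. Let $S$ be either the even or the odd sublattice of $\Z^2$. A new layer on $S$ is constructed in five steps.

\begin{enumerate}
\item \emph{Normalisation.} Put
\begin{equation}
p_n=-\frac{f_{n-e_1}f_{n+e_2}}{f_{n-e_1+e_2}},\qquad q_n=\frac{f_{n-e_2}f_{n+e_1}}{f_{n+e_1-e_2}}.
\end{equation}
Apply Lemma \ref{lem:bil} to the quads based at $n-e_1$ and $n-e_2$. It shows that each of $p_n$ and $q_n$ takes a single nonzero value at the two zeros of $f_n$. The lift is called \emph{normalised} if these two values agree for every $n$.

A rescaling $f_n\to\rho_nf_n$ multiplies $p_n/q_n$ by
\begin{equation}
\frac{\rho_{n+e_2}}{\rho_{n-e_1+e_2}}\cdot\frac{\rho_{n-e_1}}{\rho_{n+e_1}}\cdot\frac{\rho_{n+e_1-e_2}}{\rho_{n-e_2}}.
\end{equation}
If $\rho$ is known on two adjacent rows, the normalisation condition is a first-order recurrence for $\rho$ on the next row above or below. So a normalised lift exists, and one is now fixed.

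\item \emph{The bilinear equations.} For $n\in S$, use (T2) to choose $h_n\in\Theta_{c_n}$ that agrees with $p_n$ and $q_n$ at the zeros of $f_n$. For $m\notin S$, the function
\begin{equation}
f_mf_{m+e_1+e_2}-f_{m+e_1}h_{m+e_2}+h_{m+e_1}f_{m+e_2}
\end{equation}
vanishes at the zeros of $f_{m+e_1}$ and at those of $f_{m+e_2}$. By (T1) and (T2), it is a constant multiple of $f_{m+e_1}f_{m+e_2}$. Thus for $\hat f_n=h_n+s_nf_n$ the equations
\begin{equation}\label{layer}
f_mf_{m+e_1+e_2}=f_{m+e_1}\hat f_{m+e_2}-\hat f_{m+e_1}f_{m+e_2},\qquad m\notin S,
\end{equation}
only prescribe the differences $s_{m+e_2}-s_{m+e_1}$. They can be solved, with one free additive constant on each antidiagonal $n_1+n_2=\text{const}$ of $S$.

The \emph{new field} is defined to be $\hat f_n$ on $S$ and $f_m$ off $S$. By Lemma \ref{lem:bil}, it satisfies $Q4$ on all quads based off $S$.

\item \emph{The remaining quads.} Put $r_n=\hat f_n/f_n$, which is nonconstant. Evaluate \eqref{layer}, for $m$ and for $m-e_1-e_2$, at the zeros of $f_m$. This gives the five-point equations
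\begin{equation}\label{rr}
r_{m+e_1}=r_{m+e_2},\qquad r_{m-e_1}=r_{m-e_2}\qquad\text{at the zeros of }f_m.
\end{equation}
Let $\Delta$ denote the difference of the values at these two zeros. By Lemma \ref{lem:bil}, the new field satisfies $Q4$ on the quad based at $m-e_1$ if and only if
\begin{equation}\label{Delta}
\Delta(r_{m-e_1}r_{m+e_2})=0.
\end{equation}
For the quad based at $m-e_2$ the condition is $\Delta(r_{m-e_2}r_{m+e_1})=0$. By \eqref{rr}, these two conditions are the same. Hence $Q4$ holds on all quads based on an antidiagonal of $S$ as soon as it holds on one of them.

\item \emph{The free constants.} Add constants $s$ and $\tilde s$ on the antidiagonals through $m-e_1$ and $m+e_2$. Then \eqref{Delta} becomes
\begin{equation}
\Delta(r_{m-e_1}r_{m+e_2})+s\,\Delta r_{m+e_2}+\tilde s\,\Delta r_{m-e_1}=0.
\end{equation}
Both coefficients are nonzero. Indeed, if $r_n$ had the same value $\kappa$ at both zeros of a neighbour $f_m$, then $\hat f_n-\kappa f_n$ would contradict (T3).

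So the constants on successive antidiagonals determine one another by invertible affine maps. One free parameter remains, and every $s_n$ is a nonconstant affine function of it. Each regularity condition excludes finitely many values of one $s_n$. The parameter can therefore be chosen so that the new field is a lift of a regular solution of $Q4$.

\item \emph{The new field is normalised.} For $m\notin S$, the functions $p_m$ and $q_m$ are multiplied by $r_{m-e_1}r_{m+e_2}$ and $r_{m-e_2}r_{m+e_1}$. These agree at the zeros of $f_m$ by \eqref{rr}. For $n\in S$, evaluate \eqref{layer} with $m=n-e_1$ and $m=n-e_2$ at the zeros of $\hat f_n$. The new $p_n$ and $q_n$ both equal $-f_n$ there. Replacing every $\hat f_n$ by $-\hat f_n$ also gives a normalised lift.
\end{enumerate}

Now let $\tau^0$ and $\tau^1$ be the even and odd parts of a normalised lift. Given layers $k$ and $k+1$ that form a normalised lift of a regular solution, take $S$ to be the support of layer $k+1$ and set $\tau^{k-1}=\hat f$. Then \eqref{layer} is \eqref{H} for layer $k$. Taking instead $S$ to be the support of layer $k$, and setting $\tau^{k+2}=-\hat f$, gives \eqref{H} for layer $k+1$. By steps 4 and 5, the first operation can be repeated downwards and the second upwards without end. This proves Theorem \ref{th:hirota}.

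\subsection{Fay's identity and the reduction}\label{sec:fay}

To prove Theorem \ref{th:theta}, the Riemann theta function is first put in the form \eqref{red}. Let $\gamma_1,\gamma_\omega$ be the cycles of $E$ with periods $1,\omega$. Write their preimages in $\Gamma$ as $\mathbf p\cdot\mathfrak a+\mathbf q\cdot\mathfrak b$ and $\tilde{\mathbf p}\cdot\mathfrak a+\tilde{\mathbf q}\cdot\mathfrak b$. Then
\begin{equation}\label{periods}
U=\mathbf p+\Omega\mathbf q,\qquad \omega U=\tilde{\mathbf p}+\Omega\tilde{\mathbf q},\qquad \nu=\tilde{\mathbf q}-\omega\mathbf q .
\end{equation}
The first two equations follow by integrating $v$ over the preimages and using \eqref{Unu}. For the third, the projection formula gives intersection numbers $\pi_*\mathfrak a_j\cdot\gamma_1=\mathbf q_j$ and $\pi_*\mathfrak a_j\cdot\gamma_\omega=\tilde{\mathbf q}_j$. So $\pi_*\mathfrak a_j=\tilde{\mathbf q}_j\gamma_1-\mathbf q_j\gamma_\omega$, and $\nu_j$ is the integral of $dz$ over this cycle.

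For $Z\in\C^g$, define
\begin{equation}\label{tau}
\tau(Z;z)=\exp\Bigl(\pi\ii\,(\mathbf q\cdot U)z^2-\pi\ii\,(2\mathbf q\cdot Z+\mathbf p\cdot\mathbf q)z\Bigr)\,\vartheta(Z-Uz).
\end{equation}
For integer vectors $\mathbf k,\mathbf l$, one has $\vartheta(Z+\mathbf k+\Omega\mathbf l)=e^{-\pi\ii\,\mathbf l\cdot\Omega\mathbf l-2\pi\ii\,\mathbf l\cdot Z}\vartheta(Z)$. Together with \eqref{periods}, this shows that $\tau$ has period $1$ in $z$. Under $z\to z+\omega$, it is multiplied by a nonzero constant times $e^{2\pi\ii\,\nu\cdot(Z-Uz)}$. Write the constant as $e^{-2\pi\ii\omega+4\pi\ii c_*}$. Since $\nu\cdot U=2$, it follows that
\begin{equation}\label{centre}
\tau(Z;\cdot)\in\Theta_{c(Z)},\qquad c(Z)=\tfrac12\,\nu\cdot Z+c_*,\qquad\text{and one puts}\quad H=\{c(Z)=0\}.
\end{equation}

Near $z=c$, the function \eqref{FG} equals $F\bigl(1+(\tfrac13\theta'''(0)-u)(z-c)^2+\cdots\bigr)$. So the coordinate of $\tau(Z;\cdot)$ is
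\begin{equation}\label{its}
u(Z)=C-\tfrac12\,(\partial_U^2\log\vartheta)\bigl(Z-c(Z)U\bigr),\qquad C=\tfrac13\theta'''(0)-\pi\ii\,\mathbf q\cdot U .
\end{equation}
Here $Z-c(Z)U$ is the projection of $Z$ to $H$ along $U$.

For $Z\in H$ and $m=n_1+n_2$, put
\begin{equation}\label{Zn}
Z_n=Z+n_1\cA(A)+n_2\cA(B)-\lceil m/2\rceil\cA(O)-\lfloor m/2\rfloor\cA(O'),\qquad f_n=\tau(Z_n;\cdot).
\end{equation}
By \eqref{Unu}, $\nu\cdot\cA(P')=\nu\cdot\cA(P)$ and $\cA(P)+\cA(P')\in\C U$. Hence $c(Z_n)=c_n$ by \eqref{ABO}. Also, the projection of $Z_n$ to $H$ is the argument of $\vartheta$ in \eqref{sol}. Thus the coordinate of $f_n$ is \eqref{sol}.

Suppose first that $O\neq O'$, so that $A,B,O,O'$ are distinct. Fay's trisecant identity \cite{Fay} states that there are constants $\kappa_1,\kappa_2$ such that, for all $W\in\C^g$,
\begin{multline}\label{fay}
\vartheta(W)\,\vartheta(W+A+B-O-O')\\
=\kappa_1\,\vartheta(W+A-O)\,\vartheta(W+B-O')+\kappa_2\,\vartheta(W+A-O')\,\vartheta(W+B-O),
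\end{multline}
where points stand for their images under $\cA$.

Put $W=Z_n-Uz$. The exponent in \eqref{tau} is affine in $Z$, so the same identity holds for $\tau$. Its left hand side is $f_nf_{n+e_1+e_2}$. On the right, the two factors containing $A$ lie in $\Theta_{c_n+a}$, and the two containing $B$ lie in $\Theta_{c_n+b}$. One term has the factor $f_{n+e_1}$ and the other has the factor $f_{n+e_2}$, for either parity of $n$. So \eqref{bil} holds, and Lemma \ref{lem:bil} gives $Q4$. The multilinear form in that lemma is continuous in $a$ and $b$. The case $O=O'$ therefore follows by letting $O$ tend to a ramification point, with $A$ and $B$ fixed.

It remains to check regularity. The theta divisor $D$ of the Jacobian is reduced and irreducible, and no nonzero translation preserves it. Hence the sets $D\cap\{\partial_U\vartheta=0\}$, and $D\cap(D-\delta)$ for $\delta\neq0$, have dimension at most $g-2$. Their sums with the elliptic curve that is the image of $\C U$ are proper subvarieties.

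If $Z_n$ avoids the first of these sums, then $f_n$ is nonzero and simple. If it avoids the second with $\delta=Z_{n+e_j}-Z_n$, then $f_n$ and $f_{n+e_j}$ have no common zero. Here $\delta\ne0$ in the Jacobian, being the difference of two distinct points of $\Gamma$. The excluded sets are invariant under $\C U$, so they meet $H$ in proper analytic subsets. This proves Theorem \ref{th:theta}.

\subsection{Periodic solutions to theta functions}\label{sec:direct}

Let $o\in E$ be the point $\lambda=0$. Let $\cP_x=\mathcal O([x]-[o])$ be the line bundle whose sections are functions of $\lambda$ with multipliers $1$ and $e^{2\pi\ii x}$ under $1$ and $\omega$. For a regular periodic solution, put
\begin{equation}
\cV_n=\cP_{c_n+x_n}\oplus\cP_{c_n-x_n},\qquad \gamma=Ma+Nb,\qquad \cN=\cP_\gamma\bigl((g-1)o\bigr).
\end{equation}
The matrix \eqref{lax} is a holomorphic map $L:\cV_n\to\cV_{n+e_j}(o)$.

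Starting from $T_0=T$, define $T_n$ for all $n$ by $T_{n+e_j}=LT_nL^{-1}$. By (L3) this is well defined. By (L3) and periodicity, $T_n$ is a constant multiple of the product along any path of steps $e_1,e_2$ from $n$ to $n+(M,N)$. So $T_n$ is a holomorphic map $\cV_n\to\cV_n\otimes\cN$, with trace $t$ and determinant $d$.

Assume that the spectral curve is smooth. Then \eqref{curve} is a nonsingular curve in the total space of $\cN$, with projection $\pi$ to $E$, and the spectral correspondence \cite{BNR} applies. It states that $T_n$ makes $\cV_n$ a module over $\pi_*\mathcal O_\Gamma$, so that $\cV_n=\pi_*\cM_n$ for a line bundle $\cM_n$ on $\Gamma$, with $T_n$ acting as multiplication by $\mu$. Maps that intertwine two such matrices are the direct images of maps $s$ of line bundles. The divisor of $\det\pi_*s$ is the image under $\pi$ of the divisor of $s$.

Thus $L$ comes from a map $\cM_n\to\cM_{n+e_j}(\pi^*o)$. By (L2), its divisor consists of one point over $o$, and one point over $2a$ or $2b$. These two points can be identified.
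\begin{enumerate}
\item The path defining $T_n$ may be chosen to begin with the given edge. So $\mu$ vanishes at the second point, which is therefore $A=(2a,0)$ for $j=1$ and $B=(2b,0)$ for $j=2$.
\item By (L1), the product for two consecutive edges vanishes at $o$ as a map into a bundle twisted by $2o$. So the points over $o$ for these two edges add up to $\pi^*o$. Hence there is a point $O$ over $o$ such that edges leaving even vertices have the point $O'$, and edges leaving odd vertices have the point $O$.
\end{enumerate}
Since $\pi^*o=O+O'$, it follows with $m=n_1+n_2$ that
\begin{equation}\label{Mn}
\cM_n\cong\cM_0\bigl(n_1A+n_2B-\lceil m/2\rceil O-\lfloor m/2\rfloor O'\bigr).
\end{equation}

The bundle $\cV_n$ has Euler characteristic zero, so $\deg\cM_n=g-1$. Moreover,
\begin{equation}\label{H0}
H^0\bigl(\Gamma,\cM_n\otimes\pi^*\cP_{-z}\bigr)=H^0\bigl(E,\cV_n\otimes\cP_{-z}\bigr),
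\end{equation}
and this space is nonzero exactly when $z=c_n\pm x_n$ in $E$.

By Riemann's theorem, a line bundle of degree $g-1$ has a section exactly when $\vartheta$ vanishes at its Abel image, shifted by the vector of Riemann constants. Let $Z\in\C^g$ represent this shifted image of $\cM_0$. Choose paths so that \eqref{ABO} holds, and define $Z_n$ by the formula in \eqref{Zn}. The Abel image of $\pi^*\cP_{-z}$ is $-Uz$. So by \eqref{Mn} and \eqref{H0}, $\tau(Z_n;z)$ vanishes exactly at $z=c_n\pm x_n$.

For $n=0$, the sum of these zeros gives $2c(Z)\in\Lambda$. Adding a period to $Z$ changes $\nu\cdot Z$ by an arbitrary element of $\Lambda$, so $Z$ may be chosen in $H$. Then $\tau(Z_n;\cdot)$ lies in $\Theta_{c_n}$ and has coordinate $\wp(x_n)=u_n$. By \eqref{its}, this is \eqref{sol}, and Theorem \ref{th:periodic}(i) is proved. Part (ii) is proved in Appendix \ref{app:generic}.

\section{Conclusion}

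Keeping the corner equations of the star-star relation, as in \cite{Kels}, turns $Q4$ into the bilinear condition \eqref{bil}. This identifies $Q4$ with a reduction of Hirota's equation. It also makes $Q4$ a consequence of Fay's identity on double covers of the elliptic curve, and the resulting solutions account for generic periodic initial data.

Some cases are not treated here. Theorem \ref{th:periodic} says nothing about singular spectral curves, which would be expected to give the solitons of \cite{AN} and solitons over higher-genus backgrounds. The analogues of Theorems \ref{th:theta} and \ref{th:periodic} for $Q3_{(\delta=1)}$ and $Q2$ would require double covers of nodal and cuspidal cubics. Reality conditions for \eqref{sol} also remain to be worked out.

\appendix

\section{Scalar bilinear equations}\label{app:scalar}

For $j$ modulo $2$ and $l$ modulo $4$, put
\begin{equation}
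\chi_j(z)=\sum_{r\equiv j\ (2)}e^{\pi\ii\omega r^2/2+2\pi\ii rz},\qquad
\psi_l(z)=\sum_{r\equiv l\ (4)}e^{\pi\ii\omega r^2/4+2\pi\ii rz}.
\end{equation}
The $\chi_j$ are a basis of $\Theta_0$. So \eqref{red} means that $\tau^k_n(z)=\sum_j(\xi^k_n)_j\,\chi_j(z-c_n)$ for nonzero vectors $\xi^k_n\in\C^2$. The coordinate of $\tau^k_n$ is a fixed M\"obius transform of the ratio of the two components.

Passing to the sum and difference of the summation indices gives
\begin{equation}
\chi_i(z+y)\,\chi_j(z-y)=\sum_{\substack{l\bmod 4\\ l\equiv i+j\ (2)}}\psi_l(z)\,\psi_{l-2j}(y).
\end{equation}
Put $[\xi,\eta]_l(y)=\sum_{j=0,1}\xi_{l-j}\,\eta_j\,\psi_{l-2j}(y)$, with vector indices taken modulo $2$. Then \eqref{H} with \eqref{red} is equivalent to four bilinear equations with constant coefficients,
\begin{equation}
\bigl[\xi^k_n,\xi^k_{n+e_1+e_2}\bigr]_l\bigl(\tfrac{a+b}2\bigr)
=\bigl[\xi^{k+1}_{n+e_1},\xi^{k-1}_{n+e_2}\bigr]_l\bigl(\tfrac{b-a}2\bigr)
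-\bigl[\xi^{k-1}_{n+e_1},\xi^{k+1}_{n+e_2}\bigr]_l\bigl(\tfrac{b-a}2\bigr),
\end{equation}
for $l=0,1,2,3$.

\section{Generic periodic initial data}\label{app:generic}

\subsection{Regularity}

A flip of a staircase replaces the value $u_1$ at a corner by the opposite value $u_2$ of the same quad. By the proof of Lemma \ref{lem:bil}, $Q$ is a bilinear form in $f_1,f_2$ that is degenerate only if $ff_{12}$ is a product of elements of $\Theta_{c+a}$ and $\Theta_{c+b}$. This requires two of the four zeros $c\pm x$, $c+a+b\pm x_{12}$ to have sum $2c+2a$ in $E$. Since $2a,2b\notin\Lambda$, it requires $\pm x\pm x_{12}=a-b$ in $E$.

That condition fails for generic $x,x_{12}$. It also fails for generic $x=x_{12}$, which is the case $K=2$. So each flip is a birational map of $(\mathbb{P}^1)^K$. Every edge lies on some staircase, and any two staircases are joined by finitely many flips. The regularity conditions hold for generic data on each staircase. Hence the solution exists and is regular for all initial data outside a countable union of proper algebraic subsets.

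\subsection{Smoothness of the spectral curve}

Before scaling, the trace and determinant of $T$ are elliptic functions of each $x_n$ on the staircase. A change of sign of one $x_n$ at most changes the sign of the trace. So smoothness is a Zariski open condition on the initial data, and one example is enough. It is constructed in three steps.

\begin{enumerate}
\item \emph{The curve.} As a section of $\cN^2$, $d$ has divisor $M[2a]+N[2b]$, together with $[o]$ if $K$ is odd. Choose a nonzero section $t_0$ of $\cP_\gamma(\lfloor K/2\rfloor o)\subset\cN$ that does not vanish at any multiple zero of $d$. For $K\ge4$ this is possible because the bundle has no base points. For $K=2$ there is no condition. For $(M,N)=(2,1)$ the only zero of $t_0$ is $2a+b\neq2a$, and the case $(1,2)$ is similar.

By Bertini's theorem, for generic $\kappa$ the section $\kappa^2t_0^2-4d$ has simple zeros away from the common zeros of $t_0$ and $d$. At a common zero it has a simple zero because $d$ does. So the curve \eqref{curve} with $t=\kappa t_0$ is smooth.

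Put $A=(2a,0)$ and $B=(2b,0)$, and let $O$ be a point over $o$. For even $K$, the divisor of $\mu$ is $MA+NB$. For odd $K$, the point $o$ is a branch point, so $O=O'$, and the divisor is $MA+NB+O$. As $\mu$ is a section of $\pi^*\cN$, in both cases
\begin{equation}\label{close}
\mathcal O_\Gamma\bigl(MA+NB-\lceil K/2\rceil O-\lfloor K/2\rfloor O'\bigr)\cong\pi^*\cP_\gamma .
\end{equation}

\item \emph{The solution.} Take a regular solution \eqref{sol} for this curve. Let $\cM_n$ be the line bundle of degree $g-1$ that corresponds to $Z_n$. By \eqref{close}, $\cM_{n+(M,N)}\cong\cM_n\otimes\pi^*\cP_\gamma$. So over one period both $c_n$ and the zeros of $f_n$ move by $\gamma$, and the solution is periodic.

Let $X_1,X_2$ be the zeros of $f_n$. By Riemann's theorem, $\pi_*\cM_n$ receives a nonzero map from $\cP_z$ exactly when $z=X_1$ or $X_2$. The resulting map $\cP_{X_1}\oplus\cP_{X_2}\to\pi_*\cM_n$ has rank two. Otherwise its image would be a line bundle receiving maps from two different bundles of degree zero. It would then have positive degree, and would receive a map from every $\cP_z$. Both sides have degree zero, so $\pi_*\cM_n\cong\cV_n$.

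\item \emph{Its monodromy.} For each edge of the staircase, take the map $s:\cM_n\to\cM_{n+e_j}(\pi^*o)$ with the divisor described in Section \ref{sec:direct}. These maps, and the isomorphisms of step 2, can be chosen periodically. The sections of $\cP_{Y_k-X_i}(o)$ are the multiples of $\varphi(X_i-Y_k)$, so $\pi_*s$ has entries $\kappa_{ki}\,\varphi(X_i-Y_k)$.

The determinant of $\pi_*s$ vanishes at $o$, so $\kappa_{ki}=\alpha_k\beta_i$. It does not vanish identically, so all $\alpha_k$ and $\beta_i$ are nonzero. Rescale the summands of each $\cV_n$ so that $\alpha=(1,1)$ on every edge. The composition of two consecutive maps $s$ vanishes on $\pi^*o$, which gives $\beta_1+\beta_2=0$.

Hence each $\pi_*s$ is a constant multiple of \eqref{lax}. The composition over one period, regarded as a map $\cM_0\to\cM_0\otimes\pi^*\cN$, has the same divisor as $\mu$. So $T$ is a constant multiple of $\pi_*\mu$, and its spectral curve is smooth.
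\end{enumerate}
This completes the proof of Theorem \ref{th:periodic}.

\end{document}
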